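\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L_2(\mathbb R)}
\newcommand{\Sec}[1]{\bigskip\noindent\textsf{#1}\par\bigskip\noindent\ignorespaces}
\newcommand{\Sub}[1]{\par\bigskip\noindent\textit{#1}\par\medskip\noindent\ignorespaces}
\newcommand{\qed}{\hfill$\Box$}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\noindent\textsf{\textbf{\LARGE Tail-adaptive penalties for density\\[2mm]
deconvolution with super smooth errors}}

\bigskip\noindent
Density deconvolution. Model selection. Oracle inequality. Outer function.
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\noindent{\small\textit{Abstract:}
A density $g$ is to be estimated from observations corrupted by errors whose law
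is known and super smooth of order $\delta\ge1$. The usual oracle inequalities
charge the variance of the projection estimator, multiplied by a logarithmic
price for adaptation. This paper shows that, for $\delta>1$, the variance itself
can be reduced. A single estimator satisfies, for every square integrable $g$, an
oracle inequality with leading constant as close to $1$ as desired, in which the
usual penalty is multiplied by an explicit factor governed by the tails of the
observations. Lower bounds valid for all estimators show that the new penalty has
the optimal order under moment conditions. For Gaussian errors they also give the
exact constant in the exponent of the gain, for Weibull-type tails heavier than
Gaussian. With these errors the logarithmic loss disappears from two moments on,
and not before, and the rate at a Gaussian density beats that of every kernel
estimator by a power of $n$.}

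\bigskip\noindent\textbf{P\'enalit\'es adapt\'ees aux queues de distribution en
d\'econvolution.}

\medskip\noindent{\small\textit{R\'esum\'e :}
On estime une densit\'e \`a partir d'observations entach\'ees d'erreurs de loi
connue, super-r\'eguli\`ere d'ordre $\delta\ge1$. Un m\^eme estimateur v\'erifie,
pour toute densit\'e de carr\'e int\'egrable, une in\'egalit\'e d'oracle o\`u la
p\'enalit\'e usuelle est multipli\'ee par un facteur explicite, d'autant plus petit
que les queues des observations sont l\'eg\`eres. Des minorations valables pour
tout estimateur en \'etablissent l'optimalit\'e sous des conditions de moments.
Pour des erreurs gaussiennes, la perte logarithmique dispara\^{\i}t \`a partir de
deux moments.}

\Sec{1.\ INTRODUCTION}
Let $Z_1,\dots,Z_n$ be independent copies of
$$Z=X+\sigma\varepsilon,$$
where $X$ and $\varepsilon$ are independent and the density $f$ of
$\sigma\varepsilon$ is known. The target is the density $g$ of $X$, and the loss is
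that of $\LL$. Our subject is the case where the Fourier transform of $f$ decays
like $|u|^{-\gamma}\exp(-\mu|u|^\delta)$ with $\delta\ge1$, which covers Gaussian
and Cauchy errors. Let $g_M$ be the part of $g$ carried by the frequencies
$|u|\le M$. Fourier inversion on $[-M,M]$ gives an estimator with squared bias
$\|g-g_M\|^2$ and variance of order $\Gamma(M)/n$, where
$$\Gamma(M)=M^{2\gamma+1-\delta}\exp(2\mu M^\delta).$$

The resulting rates were studied by Carroll and Hall (1988) and Fan (1991) for
densities of finite smoothness, and by Pensky and Vidakovic (1999), Lacour (2006)
and Butucea and Tsybakov (2008) for super smooth densities. Comte, Rozenholc and
Taupin (2006) select $M$ by penalization. For $\delta\ge1$, and under a bound on
$\int x^2g^2(x)dx$, their Theorem~1 gives a risk of order at most
\begin{equation}\label{crt}
\inf_M\big\{\|g-g_M\|^2+M^\delta\,\Gamma(M)/n\big\},
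\end{equation}
where $M$ runs over the multiples of $\pi$ up to order $(\ln n)^{1/\delta}$. The
factor $M^\delta$ separates (\ref{crt}) from the loss-free inequality that they set
as their goal. For $\delta=1$ such a loss is unavoidable in Gaussian sequence
models (Tsybakov 2000, Cavalier et al.\ 2004). Later oracle inequalities deal with
several dimensions (Comte and Lacour 2013), unknown errors (Kappus and Mabon 2014)
or simpler selection rules (Duval and Kappus 2018). As far as we know, they all keep
a term of order at least $\Gamma(M)/n$, with a logarithmic factor when $\delta\ge1$.

Tail conditions have played other roles in deconvolution. Meister (2007) exploits a
compact support of $g$, and Belomestny and Goldenshluger (2021) use moments to
handle zeros of the Fourier transform of $f$. Among the alternatives to the
frequency cut-off, the Hermite estimator of Sacko (2020) recovers the classical
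rates. For Gaussian errors, Wager (2015) studies the local efficiency of likelihood
methods, and Kim and Sen (2026) obtain polynomial rates when $g$ is a Gaussian
location mixture.

We prove that the penalty in (\ref{crt}) can be multiplied by a factor
$\rho_g(M)\le1$ which measures the tails of $Z$ at the distance
$$\lambda(M)=\mu\delta M^{\delta-1}.$$
When $\delta>1$ this factor tends to $0$ for every $g$. The estimator knows neither
the smoothness nor the tails of $g$, and only $g\in\LL$ is assumed. With $p$ moments
the loss $M^\delta$ becomes $M^{\delta-p(\delta-1)}$, which is a gain as soon as
$p>\delta/(\delta-1)$, and no estimator does better. For Gaussian errors and tails
$\exp(-c|x|^\alpha)$, $0<\alpha<2$, the best factor is
$\exp\{-(1+o(1))\,c\,\E|\sigma^2M\xi|^\alpha\}$, where $\xi$ is a logistic variable.

The reason is the following. For $\delta>1$ the variance comes from the frequencies
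within a distance of order $1/\lambda(M)$ from $\pm M$. Over so short a range the
error of the empirical characteristic function hardly varies, unless the
observations are spread over a distance $\lambda(M)$. This degeneracy underlies the
limit theorems of van Es and Uh (2005) and Holzmann and Boysen (2006). We put it to
use: just beyond $M$ the signal is controlled by the bias, so the error can be read
there and subtracted. The efficient way of doing so involves outer functions, as in
the prediction theory of Szeg\H{o} and Krein (see Dym and McKean 1976).

Section~2 defines the estimators and Section~3 bounds their risk for a fixed
cut-off. Section~4 contains the oracle inequality, the lower bounds and the
comparison with earlier rates. The proofs are in Section~5.

\Sec{2.\ CONSTRUCTION OF THE ESTIMATORS}
We write $t^*(u)=\int e^{iux}t(x)dx$ for the Fourier transform, $*$ for convolution
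and $\|\cdot\|$ for the $\mathbb L_2$ norm. The elements of $\LL$ are real valued.
The law of $Z$ is $P$ and its density is $h=g*f$.

\Sub{2.1 Model and assumptions}
The density $g$ belongs to $\LL$. The errors satisfy the following condition
throughout the paper.

\medskip\noindent
(A$^\varepsilon$): There are $\kappa_0,\kappa_1,\mu>0$, $\gamma\ge0$ and
$\delta\ge1$ such that, for all $u\in\R$,
$$\kappa_0(1+u^2)^{-\gamma/2}e^{-\mu|u|^\delta}\le|f^*(u)|\le
\kappa_1(1+u^2)^{-\gamma/2}e^{-\mu|u|^\delta}.$$
This is Assumption (A$_2^\varepsilon$) of Comte, Rozenholc and Taupin (2006) for
$\delta\ge1$, with $\sigma$ absorbed in the constants. We use both of its sides for
the upper bounds. By \emph{Gaussian errors} we mean
$\sigma\varepsilon\sim\mathcal N(0,\sigma^2)$. Then $\delta=2$, $\gamma=0$,
$\mu=\sigma^2/2$ and $\lambda(M)=\sigma^2M$.

\Sub{2.2 The projection spaces and the weights}
Let $S_M$ be the space of those $t\in\LL$ for which $t^*$ vanishes outside $[-M,M]$,
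and let $t_M$ be the orthogonal projection of $t$ on $S_M$. Put
$W(M)=(1+M^2)^\gamma\exp(2\mu M^\delta)$ and, for integers $m\ge1$,
$$M_m=\Big(\frac m{2\mu}\Big)^{1/\delta},\qquad\lambda_m=\lambda(M_m),\qquad
\Delta_m=\frac{W(M_m)}{\kappa_0^2\lambda_m}.$$
Thus $\Delta_m$ is of order $\Gamma(M_m)$, and $M_m\lambda_m=\delta m/2$.

Consider the probability densities
$$\ell_\eta(s)=\frac{\sin\pi\eta}{2\eta(\cosh\pi s+\cos\pi\eta)}\quad(0<\eta<1),
\qquad\ell_0(s)=\frac{\pi}{2(\cosh\pi s+1)}.$$
They are the normalized Poisson kernels of a strip (Widder 1961). That is, if $q$ is
continuous with at most polynomial growth, then
\begin{equation}\label{poisson}
x+i(1-\eta)\lambda\longmapsto\eta\int q(x+\lambda s)\ell_\eta(s)ds
\end{equation}
is harmonic in $\{0<{\rm Im}\,z<\lambda\}$, with boundary values $q$ on the real
axis and $0$ on the upper edge. We denote by $\xi$ a variable with the logistic
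density $\ell_0$.

A \emph{weight} is a continuous function $w$ on $\R$, bounded above and below by
positive constants, whose sets $\{w\le s\}$ are intervals, possibly empty. Fix
$a\in(0,1]$ and put $\tau=\sqrt a/7$ and $K=2\kappa_1/(\kappa_0\tau)$. Given $m$, a
weight $w$ and $\eta\in(0,1/2]$, the normalized weight is
\begin{equation}\label{wbar}
\bar w=(1+K)^{2/\eta}\exp\Big\{-\inf_{x\in\R}\int\ln w(x+\lambda_ms)\,
\ell_\eta(s)ds\Big\}\,w.
\end{equation}
Let $B$ be an analytic function in $\{0<{\rm Im}\,z<\lambda_m\}$ such that $\ln|B|$
is given by (\ref{poisson}) with $\lambda=\lambda_m$ and $q=\frac12\ln\bar w$. This
outer function is bounded, so it has boundary values almost everywhere on both
edges. At the exceptional real points we set $B=\bar w^{1/2}$. By (\ref{poisson})
and (\ref{wbar}),
\begin{equation}\label{B}
|B(x)|^2=\bar w(x),\qquad|B(x+i(1-\eta)\lambda_m)|\ge1+K,\qquad
|B(x+i\lambda_m)|=1\ \mbox{ a.e.}
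\end{equation}

\Sub{2.3 The minimum contrast estimators}
Fix $(m,w,\eta)$ and write $M=M_m$, $\lambda=\lambda_m$, $W=W(M_m)$. Let $\mathbb H$
be the real Hilbert space of pairs of complex functions of $u$, with
$|(F_1,F_2)|^2=(2\pi)^{-1}\int(|F_1|^2+|F_2|^2)$. For $z\in\R$ and $t\in\LL$, with
$\psi=t*f$, define two elements of $\mathbb H$ by
\begin{align*}
Y(z)&=\frac{2\sqrt W}{\kappa_0}\Big(e^{-\eta m/2}e^{iuz}\mathbf 1_{0\le u\le M},\ \
e^{(1-\eta)\lambda(u-M)}B(z)e^{iuz}\mathbf 1_{u\le M}\Big),\\
Tt&=\frac{2\sqrt W}{\kappa_0}\Big(e^{-\eta m/2}\psi^*(u)\mathbf 1_{0\le u\le M},\ \
e^{(1-\eta)\lambda(u-M)}(B\psi)^*(u)\mathbf 1_{u\le M}\Big).
\end{align*}
The operator $T$ is bounded and $\E Y(Z)=Tg$. Let $N=\lceil n/2\rceil$ and
$\bar Y=N^{-1}\sum_{i\le N}Y(Z_i)$. Our contrast is
\begin{equation}\label{contrast}
\gamma_n(t)=|Tt-\bar Y|^2+\frac{\tau^2}4\|t-t_M\|^2,\qquad t\in\LL.
\end{equation}
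It has a unique minimizer $\check g$ (see Section~5.1), and $\hat g_{m,w,\eta}$ is
the projection of $\check g$ on $S_M$.

\Sub{2.4 The adaptive estimator}
For a probability measure $Q$, set
$$v_m(w,\eta;Q)=\Delta_m\Big\{\int\bar w\,dQ+e^{-m/4}\|\bar w\|_\infty
+\delta m\,e^{-\eta m}\Big\}.$$
Let $\hat P$ be the empirical measure of $Z_{N+1},\dots,Z_n$. For each $m$, choose
$(\hat w,\hat\eta)$ such that
$$\hat v_m:=v_m(\hat w,\hat\eta;\hat P)\le2\inf_{w,\eta}v_m(w,\eta;\hat P),$$
and put $\hat g_m=\hat g_{m,\hat w,\hat\eta}$. The pairs $(w,\eta)$ form a separable
space for the distance $\|\ln w-\ln w'\|_\infty+|\eta-\eta'|$. On this space $v_m$ is
continuous, and it is bounded away from $0$ because $\|\bar w\|_\infty\ge1$. So we
take the first suitable pair of a fixed dense sequence, which is a measurable choice.

The cut-off is selected by pairwise comparisons, following the idea of Goldenshluger
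and Lepski (2011). With $m_n=\lceil2\ln n\rceil$, let
$$r_m=32\sqrt{m\hat v_m/N},\qquad H(m)=\max_{m\le j\le m_n}
\big(\|\hat g_j-\hat g_m\|-(1+\tau^{-1})r_j\big)_+,$$
and define, taking the smallest minimizer,
\begin{equation}\label{gtilde}
\tilde g=\hat g_{\hat m},\qquad\hat m=\arg\min_{1\le m\le m_n}\{H(m)+r_m\}.
\end{equation}
This estimator depends only on the data, on $f$ and on $a$.

\Sec{3.\ RISK OF THE MINIMUM CONTRAST ESTIMATORS}
\textit{3.1 Bias-variance decomposition}

\begin{proposition}
For every deterministic choice of $(m,w,\eta)$,
$$\E\|\hat g_{m,w,\eta}-g\|^2\le(1+\tau^2/2)\|g-g_{M_m}\|^2+2v_m(w,\eta;P)/N.$$
\end{proposition}

\noindent The bound on the bias does not depend on the weight, which can therefore be
chosen to make the variance small. A constant weight and $\eta=1/2$ give back the
usual order $\Gamma(M_m)/n$.

\Sub{3.2 Order of the variance term}
Define the tail exponent of $Z$ by
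$$\Lambda(z)=-\ln\big(2\min\{\PP(Z\le z),\PP(Z\ge z)\}\big)\in[0,\infty].$$
For $k>0$ and $\beta\in(0,1/4]$, let
\begin{align}
J_\beta(M)&=\inf_{x\in\R}\E\min\big\{\Lambda(x+\lambda(M)\xi),\,2\beta\mu M^\delta\big\},
\nonumber\\
\rho_g(M)&=\min\Big\{\E\min\big(1,|Z/\lambda(M)|^k\big),\ \
e^{-(1-3\beta)J_\beta(M)}\Big\}.\label{rho}
\end{align}
The first term in (\ref{rho}) is meant for polynomial tails and the second for
lighter ones.

\begin{proposition}
Let $v_m(g)=\inf_{w,\eta}v_m(w,\eta;P)$. If $M\ge1$ and $m=\lceil2\mu M^\delta\rceil$,
then $v_m(g)\le C\rho_g(M)\Gamma(M)$, where $C$ depends only on $a,k,\beta$ and the
constants of {\rm(A$^\varepsilon$)}.
\end{proposition}

\Sec{4.\ ADAPTIVE ESTIMATION}
\textit{4.1 The oracle inequality}

\begin{theorem}
Assume {\rm(A$^\varepsilon$)}, fix $a\in(0,1]$ and define $\tilde g$ by
{\rm(\ref{gtilde})}. For all $k>0$, $\beta\in(0,1/4]$, $n\ge2$ and every density
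$g\in\LL$,
\begin{equation}\label{main}
\E\|\tilde g-g\|^2\le\inf_{M\ge1}\Big\{(1+a)\|g-g_M\|^2
+C\rho_g(M)\,\frac{M^\delta\Gamma(M)}n\Big\},
\end{equation}
where $C$ depends only on $a,k,\beta$ and the constants of {\rm(A$^\varepsilon$)}.
\end{theorem}

\noindent Since $\rho_g\le1$, this contains (\ref{crt}). It needs no condition on
$\int x^2g^2$ and it allows all real cut-offs. The constant in front of the bias,
which exceeds $2$ in the statement of Comte, Rozenholc and Taupin (2006), is $1+a$.
If $\delta>1$, dominated convergence gives $\rho_g(M)\to0$ for each $g$.

\Sub{4.2 About the optimality of the penalty: polynomial tails}
Call a function $V:[1,\infty)\to(0,\infty)$ \emph{attainable} on a class $\mathcal G$
if there are estimators $\hat g$, of any kind, and a constant $C$ such that
\begin{equation}\label{att}
\E\|\hat g-g\|^2\le C\big\{\|g-g_M\|^2+V(M)/n\big\}\quad
\mbox{for all }g\in\mathcal G,\ n\ge2,\ M\ge1.
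\end{equation}
These estimators may depend on $\mathcal G$. Among the densities in $\LL$, consider
$$\mathcal P_p(A)=\Big\{g:\int|x|^pg(x)dx\le A\Big\},\qquad
\mathcal Q(A)=\Big\{g:\int x^2g^2(x)dx\le A\Big\}.$$
The second class is the one used by Comte, Rozenholc and Taupin (2006).

\begin{theorem}
Let $p>0$ and $V_p(M)=M^{\delta-p(\delta-1)}\Gamma(M)$. Let
$\mathcal G=\mathcal P_p(A)$, or else let $p=1/2$ and $\mathcal G=\mathcal Q(A)$.

{\rm(i)} If $\PP(|\sigma\varepsilon|>t)=O(t^{-p})$, then $\tilde g$ attains $V_p$ on
$\mathcal G$, for every $A$.

{\rm(ii)} If $f^*$ is infinitely differentiable on some half-line $(u_0,\infty)$ and
$A$ is large enough, then every $V$ attainable on $\mathcal G$ satisfies
$\liminf_{M\to\infty}V(M)/V_p(M)>0$.
\end{theorem}

\noindent Under the two conditions on the errors, the loss-free inequality
($V=\Gamma$) is thus possible on all the classes $\mathcal P_p(A)$ if and only if
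$p(\delta-1)\ge\delta$. Gaussian errors satisfy both conditions for every $p$, and the
threshold is then $p=2$. On $\mathcal Q(A)$ the exact loss is $M^{(\delta+1)/2}$. For
$\delta=1$ no moment condition improves on (\ref{crt}).

\medskip\noindent\textsc{Remark 1.}
For symmetric stable errors of index $\delta\in[1,2)$, the optimal order on
$\mathcal P_p(A)$, $A$ large, is $V_{\min(p,\delta)}$, and $\tilde g$ attains it. The
loss is then never less than $M^{\delta(2-\delta)}$, so some condition on the tails of
the errors is needed in (i).

\Sub{4.3 About the optimality of the penalty: lighter tails}
Let $\Phi:[0,\infty)\to[0,\infty)$ be continuous, nondecreasing and regularly varying
of index $\alpha\in[0,2]$, with $\Phi(t)/\ln t\to\infty$. Let $\mathcal T_\Phi(A)$ be
the class of densities $g\in\LL$ such that $\PP(|X|>t)\le Ae^{-\Phi(t)}$ for all
$t\ge0$. Put $e_\alpha=\E|\xi|^\alpha$, so that $e_0=1$, $e_1=2\ln2/\pi$ and
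$e_2=1/3$.

\begin{theorem}
Suppose that the errors are Gaussian. For every $\beta_0>0$ there is $c_0>0$,
depending only on $\beta_0$, such that the following holds whenever
$\limsup_{t\to\infty}\sigma^2\Phi(t)/t^2<c_0$.

{\rm(i)} For every $A$, the estimator $\tilde g$ attains on $\mathcal T_\Phi(A)$ the
function
$$\exp\{\sigma^2M^2-(e_\alpha-\beta_0)\Phi(\sigma^2M)\}.$$

{\rm(ii)} For $A$ large enough, every $V$ attainable on $\mathcal T_\Phi(A)$
satisfies, for all large $M$,
$$V(M)\ge\exp\{\sigma^2M^2-(e_\alpha+\beta_0)\Phi(\sigma^2M)\}.$$
\end{theorem}

\noindent If $\Phi(t)=o(t^2)$, the theorem applies with every $\beta_0$, so the
constant $e_\alpha$ is exact. This covers log-normal and exponential tails, and
Weibull tails of index below $2$. In particular, the logistic law in (\ref{rho})
belongs to the problem itself. Table~1 collects the penalties.

\begin{table}[htb]
\caption{Best attainable $V(M)$, in the sense and under the conditions of Theorems~2
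and~3. The function in (\ref{crt}) is $M^\delta\Gamma(M)$.}
\begin{center}\small
\begin{tabular}{lll}\hline
Errors & Condition on $g$ & $V(M)$\\\hline
$\delta\ge1$ & $\int x^2g^2\le A$ & $M^{(\delta+1)/2}\,\Gamma(M)$\\
$\delta\ge1$ & $\E|X|^p\le A$ & $M^{\delta-p(\delta-1)}\,\Gamma(M)$\\
Gaussian & tails $e^{-ct^\alpha}$, $0<\alpha<2$ &
$\exp\{-(1+o(1))\,c\,e_\alpha(\sigma^2M)^\alpha\}\,\Gamma(M)$\\
Gaussian & tails $e^{-t^2/(2\sigma_0^2)}$ &
$\Gamma(M)^\theta$, $1-\theta\sim\sigma^2/(6\sigma_0^2)$ as $\sigma/\sigma_0\to0$\\\hline
\end{tabular}
\end{center}
\end{table}

\Sub{4.4 Rates, and comparison with Comte, Rozenholc and Taupin (2006)}
In this subsection the errors are Gaussian. For $s\ge0$ and $r,b>0$, let
$\mathcal S_{s,r,b}(C_1)$ be the class of densities with
$\int|g^*(u)|^2(1+u^2)^se^{2b|u|^r}du\le C_1$.

\begin{corollary}
Let $R_n=\inf_{M\ge1}\{M^{-2s}e^{-2bM^r}+V_p(M)/n\}$. The maximal risk of $\tilde g$
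is $O(R_n)$ on $\mathcal P_p(A)\cap\mathcal S_{s,r,b}(C_1)$, and it is $O(1/n)$ on
$\mathcal P_p(A)\cap S_d$ for each $d$. Conversely, let $A$, $C_1$ and $d$ be large
enough. Any estimator with maximal risk $O(1/n)$ on the second class has maximal risk
at least $cR_n$ on the first, for some $c>0$ and all large $n$.
\end{corollary}

\noindent For instance, for $r=2$ and with $\mu=\sigma^2/2$, the order of $R_n$ is
$$n^{-b/(b+\mu)}(\ln n)^{\{b(1-p)-2s\mu\}/\{2(b+\mu)\}}.$$
The penalty in (\ref{crt}) corresponds to $p=0$ in this formula. The rate that Comte,
Rozenholc and Taupin obtain when the smoothness is known corresponds to $p=2$. For
$p>2$, our adaptive rate is faster than both. With Gaussian tails the gain becomes a
power of $n$.

\begin{corollary}
Let $\Phi(t)=t^2/(2\sigma_0^2)$, with any $\sigma_0>0$. There is $\theta\in(0,1)$,
depending only on $\sigma_0/\sigma$, such that $\tilde g$ attains
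$\exp(\theta\sigma^2M^2)$ on every $\mathcal T_\Phi(A)$. In particular, if $g$ is the
$\mathcal N(0,\sigma_0^2)$ density,
$$\E\|\tilde g-g\|^2=O\big(n^{-\sigma_0^2/(\sigma_0^2+\theta\sigma^2)}\big).$$
At the same $g$, every deconvolution kernel estimator with deterministic kernel and
bandwidth, even chosen with the knowledge of $g$, has risk at least
$c\,n^{-\sigma_0^2/(\sigma_0^2+\sigma^2)}/\sqrt{\ln n}$.
\end{corollary}

\noindent\textit{Concluding remarks:}
For $\delta>1$ the right penalty depends on the tails of the observations, and one
estimator finds it without knowing them. Some questions are not settled here. For
Gaussian tails the best $\theta$ is identified only to first order in
$\sigma^2/\sigma_0^2$, and we make no claim of optimality for still lighter tails. We
do not treat $\delta<1$, where $\lambda(M)\to0$ and the mechanism described in
Section~1 is absent. Finally, the numerical constants in Section~2 were chosen for the
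proofs and have not been calibrated by simulation.

\Sec{5.\ PROOFS}
The letters $c$ and $C$ denote positive constants that may change from line to line.
In Sections 5.1--5.3 they depend only on $a,k,\beta$ and the constants of
(A$^\varepsilon$). Afterwards they may also depend on $f$, on the class and on the
constant in (\ref{att}), but never on $M$ or $n$. Lemmas~1--3 are in Section~5.7.

\Sub{5.1 Proof of Proposition 1}
Write $M=M_m$, and let $Ut=(Tt,\frac\tau2(t-t_M))$, a bounded operator from $\LL$ to
$\mathbb H\times\LL$. Lemma~1 gives $\|t_M\|^2\le2\|Ut\|^2$. Hence $U$ is bounded
below and has closed range. The contrast (\ref{contrast}) equals
$\|Ut-(\bar Y,0)\|^2$. So it has a unique minimizer $\check g$, and $U\check g$ is the
orthogonal projection of $(\bar Y,0)$ on the range of $U$. This projection is a
contraction and fixes $Ug$. With $\zeta=\bar Y-Tg$ we obtain
$\|U(\check g-g)\|^2\le|\zeta|^2+\tau^2\|g-g_M\|^2/4$, and therefore
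\begin{equation}\label{det}
\|\hat g_{m,w,\eta}-g_M\|^2\le2|\zeta|^2+\frac{\tau^2}2\|g-g_M\|^2.
\end{equation}
Next, by (\ref{B}), $\eta\le1/2$ and $M_m\lambda_m=\delta m/2$,
\begin{equation}\label{Ynorm}
|Y(z)|^2=\frac{2W(M)}{\pi\kappa_0^2}\Big(Me^{-\eta m}
+\frac{\bar w(z)}{2(1-\eta)\lambda_m}\Big)
\le\Delta_m\big(\delta me^{-\eta m}+\bar w(z)\big).
\end{equation}
Thus $\E|\zeta|^2\le v_m(w,\eta;P)/N$. It remains to add $\|g-g_M\|^2$ to (\ref{det}),
since $g-g_M$ is orthogonal to $S_M$. \qed

\Sub{5.2 Proof of Proposition 2}
We have $M\le M_m\le CM$, $\lambda_m\ge\lambda(M)$ and $\Delta_m\le C\Gamma(M)$. We
bound $v_m(g)/\Delta_m$ by a multiple of each term of (\ref{rho}).

First take $\eta=1/2$ and $w(z)=y+\min(1,|z/\lambda_m|^k)$ with $y>0$. Since
$\ell_{1/2}\le1$ and $\int_{-1}^1\ln|s|\,ds=-2$, the infimum in (\ref{wbar}) is at
least $-2k$. Letting $y\to0$ gives
$$v_m(g)/\Delta_m\le C\big\{\E\min(1,|Z/\lambda_m|^k)+e^{-m/4}\big\}.$$
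As $h\le\|f\|_\infty\le C$, we have $\PP(|Z|\ge c)\ge1/2$. So the expectation is at
least $c\lambda_m^{-k}\ge ce^{-m/4}$ and absorbs the last term. This yields the first
bound.

Now take $\eta=2\beta$ and $w=\exp\{(1-\beta)\min(\Lambda,\beta m)\}$. This is a
weight, because $\Lambda$ is continuous with values in $[0,\infty]$, nonincreasing to
the left of a median $z_0$ of $Z$ and nondecreasing to its right. The variable
$\Lambda(Z)$ is standard exponential, so $\E w(Z)\le1/\beta$. Also
$e^{-m/4}\|w\|_\infty\le1$. Put
$$J=\inf_x\E\min\{\Lambda(x+\lambda_m\xi),\beta m\}\le\beta m.$$
Since $\ell_\eta\ge\frac{\sin\pi\eta}{\pi\eta}\ell_0\ge(1-\eta)\ell_0$ and $\ln w\ge0$,
the infimum in (\ref{wbar}) is at least $(1-2\beta)(1-\beta)J\ge(1-3\beta)J$. Moreover
$me^{-2\beta m}\le Ce^{-J}$. Hence $v_m(g)/\Delta_m\le Ce^{-(1-3\beta)J}$. Finally,
$\Lambda(z_0+y(z-z_0))\ge\Lambda(z)$ for all $z$ and all $y\ge1$. With
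$y=\lambda_m/\lambda(M)$ and $m\ge2\mu M^\delta$, this shows that $J\ge J_\beta(M)$.
\qed

\Sub{5.3 Proof of Theorem 1}
$\bullet$ \emph{A deterministic bound.} Let $b_m=\|g-g_{M_m}\|$, which is
nonincreasing in $m$. Let $\zeta_m$ be the vector $\zeta$ associated with
$(m,\hat w,\hat\eta)$, and put
$$R=\max_{m\le m_n}(2|\zeta_m|-r_m)_+,\qquad d_m=\tau b_m+r_m+R.$$
By (\ref{det}), $\|\hat g_m-g_{M_m}\|\le d_m$ for all $m\le m_n$. Let $l$ minimize
$\tau^2b_m^2+r_m^2$ over $m\le m_n$. For $l\le j\le m_n$ we have
$\|g_{M_j}-g_{M_l}\|^2=b_l^2-b_j^2\le r_j^2/\tau^2$, whence
$$\|\hat g_j-\hat g_l\|\le r_j/\tau+d_j+d_l\le(1+\tau^{-1})r_j+2\tau b_l+r_l+2R.$$
Thus $H(l)+r_l\le2d_l$. Fix any $m\le m_n$. The choice of $l$ gives
$\tau b_l+r_l\le\sqrt2(\tau b_m+r_m)$, so that
$$H(\hat m)+r_{\hat m}\le2d_l\le3d_m.$$
If $\hat m\ge m$, then $d_{\hat m}\le4d_m$ and
$\|\tilde g-g\|^2\le b_{\hat m}^2+d_{\hat m}^2\le b_m^2+(4d_m)^2$. If $\hat m<m$, then
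$\tilde g\in S_{M_m}$, so $\|\tilde g-g\|^2=b_m^2+\|\tilde g-g_{M_m}\|^2$, with
$$\|\tilde g-g_{M_m}\|\le H(\hat m)+(1+\tau^{-1})r_m+d_m\le4d_m+(1+\tau^{-1})r_m.$$
In both cases, since $48\tau^2\le a$,
\begin{equation}\label{path}
\|\tilde g-g\|^2\le(1+a)b_m^2+3(5+\tau^{-1})^2r_m^2+48R^2.
\end{equation}

\noindent$\bullet$ \emph{The remainder $R$.} Comparison with $w=1$, $\eta=1/2$ shows
that $\hat v_m\le C\Delta_m\le Ce^{3m/2}$. By (\ref{Ynorm}), the function $Y$
associated with $(m,\hat w,\hat\eta)$ satisfies $\sup_z|Y(z)|^2\le e^{m/4}\hat v_m$.
In particular $R^2\le Ce^{2m_n}\le Cn^4$.

Let $\Omega$ be the event of Lemma~2. Each set $\{\bar w>s\}$ is a union of at most
two disjoint half-lines, and $n^{-1/2}\le2e^{-m/4}$ for $m\le m_n$. Integration over
$0<s<\|\bar w\|_\infty$ shows that on $\Omega$, for all weights simultaneously,
$$\int\bar w\,dP\le2\int\bar w\,d\hat P+2e^{-m/4}\|\bar w\|_\infty.$$
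So $\int|Y|^2dP\le2\hat v_m$ on $\Omega$.

Denote by $\PP'$ and $\E'$ the probability and the expectation given
$Z_{N+1},\dots,Z_n$, and suppose that $\Omega$ holds. From $N\ge e^{(m-1)/2}/2$ we get
$e^{m/8}\sqrt{m/N}\le3$. Lemma~3, with $v=2\hat v_m$ and
$b=2e^{m/8}\hat v_m^{1/2}$, gives for $y\ge1$
$$\PP'\big(|\zeta_m|\ge y\sqrt{m\hat v_m/N}\big)\le
2\exp\Big(-\frac{y^2m}{4+4y}\Big)\le2e^{-ym/8}.$$
Consequently
$$\E'(2|\zeta_m|-r_m)_+^2\le\frac{4m\hat v_m}N\int_0^\infty4ye^{-(16+y)m/8}dy
\le\frac{C\hat v_me^{-2m}}n\le\frac{Ce^{-m/2}}n.$$
Summing over $m$, we find $\E R^2\le C/n+Cn^4\PP(\Omega^c)\le C/n$.

\medskip\noindent$\bullet$ \emph{Conclusion.} As $v_m(w,\eta;Q)$ is affine in $Q$, we
have $\E\hat v_m\le2v_m(g)$. As $\|\bar w\|_\infty\ge1$, we also have
\begin{equation}\label{floor}
m\,v_m(g)\ge m\Delta_me^{-m/4}\ge cM_me^{3m/4}\ge c.
\end{equation}
Taking expectations in (\ref{path}) therefore gives, for $m\le m_n$,
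\begin{equation}\label{grid}
\E\|\tilde g-g\|^2\le(1+a)b_m^2+Cm\,v_m(g)/n.
\end{equation}
If $m>m_n$, then $m\,v_m(g)/n\ge cM_m$ by (\ref{floor}). On the other hand
$v_1(g)\le C$, and $b_1^2\le b_m^2+M_m/\pi$ because $|g^*|\le1$. So (\ref{grid}) for
such an $m$ follows from (\ref{grid}) for $m=1$, with a larger $C$. Given $M\ge1$, we
apply (\ref{grid}) and Proposition~2 with $m=\lceil2\mu M^\delta\rceil\le CM^\delta$.
Since $b_m\le\|g-g_M\|$, this proves (\ref{main}). \qed

\Sub{5.4 Proof of Theorem 2 and of Remark 1}
(i) We have $\PP(|X|>t)\le At^{-p}$ on $\mathcal P_p(A)$. On $\mathcal Q(A)$ the
Cauchy--Schwarz inequality gives $\PP(|X|>t)\le(2A/t)^{1/2}$. In both cases
$\PP(|Z|>t)\le Ct^{-p}$ for all $t>0$. With $k=p+1$,
$$\rho_g(M)\le\int_0^1ks^{k-1}\PP(|Z|>\lambda(M)s)\,ds\le C\lambda(M)^{-p},$$
and Theorem~1 applies.

\medskip\noindent(ii) We use a constrained risk argument of the type introduced by
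Brown and Low (1996). Let $q$ be the convolution of the density proportional to
$(1+|x|)^{-p-2}$ with a Schwartz density in $S_1$, for instance the normalized square
of a nonzero Schwartz function in $S_{1/2}$. Then $q\in S_1$ and
$q(x)\asymp(1+|x|)^{-p-2}$. Let $M$ be large, write $\lambda=\lambda(M)\ge\mu\delta$,
and put
$$g_0=(1-\vartheta)q+\vartheta\lambda^{-1}q(\cdot/\lambda),\qquad
\vartheta=\tfrac12(\mu\delta/\lambda)^p.$$
Then $g_0\in S_d$ with $d=\max\{1,1/(\mu\delta)\}$. The integral $\int|x|^pg_0$ is
bounded uniformly in $M$. If $p=1/2$, so is
$\int x^2g_0^2\le2(1+\vartheta^2\lambda)\int x^2q^2$. Hence, for $A$ large enough and
independent of $M$, every density bounded by $2g_0$ belongs to $\mathcal G$. Let
$h_0=g_0*f$. Restricting this convolution to a bounded interval on which $f$ has mass
at least $1/2$, we see that
\begin{equation}\label{minor}
\min\{g_0(z),h_0(z)\}\ge c\lambda^{-p-1}(1+|z|/\lambda)^{-p-2}.
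\end{equation}

Fix a nonzero Schwartz function $\omega\in S_1$, and define $\psi$ and $\varphi$ by
$$\psi(z)=\omega(z/\lambda)\cos\{(M-1/\lambda)z\},\qquad\varphi^*=\psi^*/f^*.$$
The function $\psi^*$ is supported by $\{M-2/\lambda\le|u|\le M\}$. On this set $f^*$
is smooth and $0\le\mu(M^\delta-|u|^\delta)\le2$. So $\varphi$ is a real Schwartz
function in $S_M$, with $\int\varphi=0$ and $\varphi*f=\psi$. By (A$^\varepsilon$) and
(\ref{minor}), there is a constant $C_0$ such that
$$\|\varphi\|^2\asymp\lambda W(M),\qquad\int\psi^2/h_0\le C_0\lambda^{p+2}.$$
Let $g_1=g_0+t\varphi$, where $t=\{\mu M^\delta/(C_0\lambda^{p+2}n)\}^{1/2}$, and let
$D=\|g_1-g_0\|$. Then
\begin{equation}\label{D}
nD^2\asymp M^\delta\lambda^{-p-1}W(M)\asymp V_p(M).
\end{equation}

Suppose that $t|\varphi|\le g_0$, so that $g_1$ is a density in $\mathcal G$. Suppose
also that the risk of $\hat g$ at $g_0$ is at most $C'/n$. Let $\PP_0$ and $\PP_1$ be
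the laws of the sample under $g_0$ and $g_1$, and let $E=\{\|\hat g-g_0\|\ge D/2\}$.
The likelihood ratio has second moment
$(1+t^2\int\psi^2/h_0)^n\le e^{\mu M^\delta}$ under $\PP_0$. The Cauchy--Schwarz and
Markov inequalities give
$$\PP_1(E)^2\le e^{\mu M^\delta}\PP_0(E)\le4C'e^{\mu M^\delta}/(nD^2).$$
By (\ref{D}), this is at most $1/4$ once $M$ exceeds a threshold that depends on $C'$
but not on $n$. Outside $E$ we have $\|\hat g-g_1\|\ge D/2$. Hence
\begin{equation}\label{low}
\E_1\|\hat g-g_1\|^2\ge D^2/8\ge cV_p(M)/n.
\end{equation}

Now let $\hat g$ satisfy (\ref{att}). Since $g_0\in S_d$, we may take $C'=CV(d)$. For
each large $M$, choose $n$ so large that $t|\varphi|\le g_0$. This is possible by
(\ref{minor}), since $\varphi$ is a Schwartz function. As $g_1\in S_M$, the risk at
$g_1$ is at most $CV(M)/n$, and (\ref{low}) gives $V(M)\ge cV_p(M)$.

\medskip
In Remark~1 we have $f(z)\asymp(1+|z|)^{-1-\delta}$, so the case $p\le\delta$ is
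covered by the theorem. Let $p>\delta$. The upper bound follows from
$\mathcal P_p(A)\subset\mathcal P_\delta(1+A)$. For the lower bound, note that
$$h_0(z)\ge c(1+|z|)^{-1-\delta}\ge c\lambda^{-\delta-1}(1+|z|/\lambda)^{-1-\delta}.$$
Thus $\int\psi^2/h_0\le C_0\lambda^{\delta+2}$, and the argument above applies with
$\delta$ in place of $p$ in the definition of $t$. \qed

\Sub{5.5 Proof of Theorem 3}
Fix $\beta\in(0,1/8]$ and put
$$C_\beta=\sup_{s\ge0}\{4(1+s^3)-\beta s^4\},\qquad
c_0=\min\{\beta^2/4,\,1/(8C_\beta)\}.$$
It suffices to prove both assertions with $O(\beta)$ in place of $\beta_0$, where
$O(\beta)$ is bounded by an absolute multiple of $\beta$. Write $\lambda=\sigma^2M$
and $L=\Phi(\lambda)$. Limits are taken as $M\to\infty$. We have $e_\alpha\le1$,
$\ln M=o(L)$ and, for large $M$,
\begin{equation}\label{potter}
L\le c_0\sigma^2M^2,\qquad\Phi(\lambda s)\le2(1+s^3)L\quad(s\ge0).
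\end{equation}
The second bound comes from monotonicity for $s\le1$, and from Potter's inequality for
$s\ge1$ (Bingham, Goldie and Teugels 1987, Theorem 1.5.6). For $1\le y\le2$ we shall
also use the implication
\begin{equation}\label{tails}
\PP(|X|>t)\le Ae^{-y\Phi(t)}\ \ \forall t\quad\Longrightarrow\quad
\PP(|X+\sigma\varepsilon|>t)\le Ce^{-y(1-2\beta)\Phi(t)}\ \ \forall t.
\end{equation}
Indeed, the last probability is at most
$Ae^{-y\Phi((1-\beta)t)}+2e^{-\beta^2t^2/(2\sigma^2)}$. For large $t$ we have
$\Phi((1-\beta)t)\ge(1-2\beta)\Phi(t)$, because $(1-\beta)^\alpha>1-2\beta$, and
$\beta^2t^2/(2\sigma^2)\ge2\Phi(t)$.

\medskip\noindent(i) By (\ref{tails}), $\Lambda(z)\ge(1-2\beta)\Phi(|z|)-C$ on
$\mathcal T_\Phi(A)$. Since $\ell_0$ is symmetric and unimodal, $|x+\lambda\xi|$ is
stochastically larger than $\lambda|\xi|$. Also $2\beta\mu M^2\ge4L/\beta$ by
(\ref{potter}). Therefore
$$J_\beta(M)\ge\E\min\{(1-2\beta)\Phi(\lambda|\xi|),\,4L/\beta\}-C.$$
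By Fatou's lemma, the lower limit of the right-hand side divided by $L$ is at least
$\E\min\{(1-2\beta)|\xi|^\alpha,4/\beta\}$. This is at least $e_\alpha-O(\beta)$,
because $\min(x,y)\ge x-x^2/y$. As $M^2\Gamma(M)=\exp\{\sigma^2M^2+o(L)\}$, the
assertion follows from Theorem~1.

\medskip\noindent(ii) $\bullet$ \emph{The base density.} Let
$\Phi_0(x)=(1+4\beta)\Phi(|x|)$. Let $q$ be the density proportional to $e^{-\Phi_0}$,
and put $g_0=q*f$ and $h_0=g_0*f$. Since $e^{-\beta\Phi}$ is integrable, the mass of
$q$ outside $[-t,t]$ is at most $Ce^{-(1+3\beta)\Phi(t)}$. We have
$(1+3\beta)(1-2\beta)\ge1$. So, by (\ref{tails}), every density bounded by $2g_0$ lies
in $\mathcal T_\Phi(A)$ if $A$ is large enough. Moreover
\begin{equation}\label{g0}
g_0\ge ce^{-\Phi_0},\qquad\|g_0-(g_0)_M\|^2\le Ce^{-\sigma^2M^2}.
\end{equation}
For $|x|\ge1$, the first bound is obtained by restricting $\int q(x-y)f(y)dy$ to $y$
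between $0$ and the sign of $x$; for $|x|\le1$ it holds by continuity. The second
follows from $|g_0^*|\le f^*$.

\medskip\noindent$\bullet$ \emph{The perturbation.} Exchange the two edges in
(\ref{poisson}). The function
$$x+i\eta\lambda\longmapsto-\frac\eta2\int\Phi_0(x+\lambda s)\ell_\eta(s)ds$$
is harmonic and nonpositive in $\{0<{\rm Im}\,z<\lambda\}$, with boundary values $0$
on the real axis and $-\Phi_0/2$ on the upper edge. By reflection it equals $\ln|G|$
for a function $G$ that is analytic and zero-free in $\{|{\rm Im}\,z|<\lambda\}$. On the
real axis $G=e^{i\Theta}$, and the Cauchy--Riemann equations give
$$\Theta'(x)=\frac1{2\lambda}\E\,\Phi_0(x+\lambda\xi).$$
Define
$$\omega(z)=\exp\{-\beta L(z/\lambda)^4\},\qquad
F(z)=e^{i\vartheta}e^{iMz}\omega(z)G(z),\qquad\varphi={\rm Re}\,F\ \mbox{ on }\R,$$
where the phase $\vartheta$ is chosen so that $\int\varphi=0$. Note that
$|\varphi|\le\omega$ and $\|\omega\|^2\asymp\lambda L^{-1/4}\ge c$.

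\medskip\noindent$\bullet$ \emph{The frequencies of $\varphi$.} Put
$\nu=(1+4\beta)e_\alpha L/(2\lambda)$ and $M'=M+(1+\beta)\nu$. In the variable
$y=(\beta L)^{1/4}x/\lambda$, the probability measure $\omega^2dx/\|\omega\|^2$ has a
fixed density, proportional to $e^{-2y^4}$, and
$$\frac{\Theta'(x)}\nu=
\frac{\E\,\Phi\big(\lambda|(\beta L)^{-1/4}y+\xi|\big)}{e_\alpha\Phi(\lambda)}.$$
By (\ref{potter}) this ratio is at most $C(1+|y|^3)$. By regular variation and
dominated convergence it tends to $1$ for each $y$. Hence
$\|(\Theta'-\nu)\omega\|=o(\nu\|\omega\|)$. We also have
$\|\omega'\|\le CL^{1/4}\|\omega\|/\lambda=o(\nu\|\omega\|)$. So the derivative of
$e^{-i(M+\nu)x}F(x)$ has norm $o(\nu\|\omega\|)$.

By Plancherel's formula we can then write $F=F_1+F_2$, where $\|F_2\|=o(\|\omega\|)$
and $F_1^*$ is supported by $\{|u+M+\nu|\le\beta\nu\}\subset[-M',-M]$. The function
${\rm Re}\,F_1$ belongs to $S_{M'}$ and has squared norm $\|F_1\|^2/2$. Thus
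\begin{equation}\label{freq}
\|\varphi\|^2\sim\|\omega\|^2/2,\qquad\|\varphi-\varphi_{M'}\|=o(\|\varphi\|).
\end{equation}

\noindent$\bullet$ \emph{The effect on the observations.} For $0<y<\lambda$, Cauchy's
theorem gives $(F*f)(z)=\int f(z-x-iy)F(x+iy)dx$, and
$|f(z-x-iy)|=f(z-x)e^{y^2/(2\sigma^2)}$. Letting $y\uparrow\lambda=\sigma^2M$, we get
by dominated convergence
$$|\varphi*f|\le e^{-\sigma^2M^2/2}\,(\chi*f),\qquad
\chi(x)=|\omega(x+i\lambda)|e^{-\Phi_0(x)/2}.$$
The Cauchy--Schwarz inequality gives $(\chi*f)^2\le h_0\cdot((\chi^2/g_0)*f)$. Using
(\ref{g0}) and ${\rm Re}\,(s+i)^4=(s^2-3)^2-8$, we obtain for large $M$
\begin{align}
\int\frac{(\varphi*f)^2}{h_0}&\le Ce^{-\sigma^2M^2}\int|\omega(x+i\lambda)|^2dx
\le C\lambda e^{-\sigma^2M^2+16\beta L}\nonumber\\
&\le e^{-\sigma^2M^2+17\beta L}\|\omega\|^2=:I.\label{chi}
\end{align}

\noindent$\bullet$ \emph{The two-point bound.} By (\ref{potter}) and (\ref{g0}),
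$\omega/g_0\le Ce^{C_\beta L}\le Ce^{\sigma^2M^2/8}$. Put $t=e^{-\sigma^2M^2/4}$. For
large $M$, the function $g_1=g_0+t\varphi$ is a density bounded by $2g_0$. Let
$D=t\|\varphi\|$. By (\ref{g0}) and (\ref{freq}), $\|g_j-(g_j)_{M'}\|=o(D)$ for $j=0,1$.

Take $n=\lfloor1/(2t^2I)\rfloor$, which tends to infinity with $M$. By (\ref{chi}), the
likelihood ratio of the two samples has second moment at most $e^{1/2}<2$. Their total
variation distance is therefore at most $1/2$, and every estimator has risk at least
$D^2/16$ at $g_0$ or at $g_1$. Applying (\ref{att}) with the cut-off $M'$, we find
$$V(M')\ge c\,nD^2\ge c\exp(\sigma^2M^2-17\beta L).$$
Finally $2\lambda\nu=(1+4\beta)e_\alpha L$, and $\sigma^2\nu^2\le c_0L$ by
(\ref{potter}). Hence $\sigma^2M'^2\le\sigma^2M^2+(e_\alpha+O(\beta))L$. Since
$L\le\Phi(\sigma^2M')$, we conclude that
$$\ln V(M')\ge\sigma^2M'^2-(e_\alpha+O(\beta))\Phi(\sigma^2M')$$
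for large $M$. The map $M\mapsto M'$ is continuous and tends to infinity, so it takes
all large values. \qed

\Sub{5.6 Proofs of the corollaries}
\emph{Corollary 1.} The upper bounds follow from Theorem~2(i). For the converse, use
the construction of Section~5.4, with $M\to\infty$ chosen as a solution of
$V_p(M)/n=M^{-2s}e^{-2bM^r}$. By (\ref{D}), $D^2\asymp M^{-2s}e^{-2bM^r}\ge R_n/2$.
Since $g_0\in S_d$, $|g_0^*|\le1$ and $\varphi\in S_M$, both $g_0$ and $g_1$ satisfy
the integral bound that defines $\mathcal S_{s,r,b}(C_1)$, if $C_1$ is large enough.

It remains to check that $t|\varphi|\le g_0$. For $|y|\le1$,
$$\varphi^*\big(M+(y-1)/\lambda\big)=\tfrac12\lambda e^{\mu M^2}\omega^*(y)
\exp\{y-1+\mu(y-1)^2/\lambda^2\}.$$
Each derivative in $y$ of this expression is $O(\lambda e^{\mu M^2})$. Integration by
parts gives $|\varphi(x)|\le C\|\varphi\|\lambda^{-1/2}(1+|x|/\lambda)^{-p-2}$. By
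(\ref{minor}), $t|\varphi|/g_0\le CD\lambda^{p+1/2}\to0$. So (\ref{low}) applies. \qed

\medskip\noindent\emph{Corollary 2.} A union bound gives
$\PP(|Z|>t)\le(A+2)e^{-t^2/(2(\sigma_0+\sigma)^2)}$. As in Section~5.5(i), it follows
that
$$J_{1/4}(M)\ge\sigma^2M^2\,\E\min\Big\{\frac{\sigma^2\xi^2}{2(\sigma_0+\sigma)^2},
\frac14\Big\}-C.$$
The expectation is positive and depends only on $\sigma_0/\sigma$, so Theorem~1 yields
the first claim. For Gaussian $g$ we have $\|g-g_M\|^2\le Ce^{-\sigma_0^2M^2}$, and we
take $M^2=\ln n/(\sigma_0^2+\theta\sigma^2)$.

The Fourier transform of a kernel estimator is the empirical characteristic function
multiplied by $\kappa(u)/f^*(u)$, for a deterministic function $\kappa$. As in Watson
and Leadbetter (1963), its risk is
$$\frac1{2\pi}\int\Big(|1-\kappa|^2|g^*|^2+|\kappa|^2\frac{1-|h^*|^2}{n|f^*|^2}\Big)
\ge\frac1{4\pi}\int\min\Big(|g^*|^2,\frac{1-|h^*|^2}{n|f^*|^2}\Big).$$
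For $u^2\ge\ln n/(\sigma_0^2+\sigma^2)$ the minimum is at least
$e^{-\sigma_0^2u^2}/2$. Integration over this set gives the last claim. \qed

\Sub{5.7 Technical lemmas}
\begin{lemma}
In the notation of Section~2.3, every $t\in\LL$ satisfies
$$\|t_M\|\le|Tt|+\frac\tau2\|t-t_M\|.$$
\end{lemma}

\noindent\textit{Proof of Lemma 1.}
Let $\psi=t*f$ and $\lambda'=(1-\eta)\lambda$. For a complex function $F$ put
$$N_y(F)^2=\frac1{2\pi}\int e^{2y(u-M)}|F^*(u)|^2du.$$
Let $N_y^-(F)$ and $N_y^+(F)$ be the same quantity with the integral restricted to
$u\le M$ and to $u>M$ respectively.

We use the theorem of Paley and Wiener (1934, Chapter~I) for a strip. A square
integrable $F$ satisfies $N_\lambda(F)<\infty$ if and only if it is the boundary value
of a function analytic in $\{0<{\rm Im}\,z<\lambda\}$ with
$\sup_y\|F(\cdot+iy)\|<\infty$. In that case $F(\cdot+iy)$ has Fourier transform
$e^{yu}F^*(u)$, so that $N_y(F)=e^{-yM}\|F(\cdot+iy)\|$ for $0\le y\le\lambda$. The
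values on the two edges are limits in $\mathbb L_2$.

By convexity, $\mu u^\delta\ge\mu M^\delta+\lambda(u-M)$ for $u\ge M$. The upper bound
in (A$^\varepsilon$) thus gives
\begin{equation}\label{high}
N_\lambda^+(\psi)\le\kappa_1(2W)^{-1/2}\|t-t_M\|.
\end{equation}
So the Paley--Wiener theorem applies to $\psi$, and also to $B\psi$ since $B$ is
bounded and analytic. From (\ref{B}) we get
$$N_{\lambda'}(B\psi)\ge(1+K)N_{\lambda'}(\psi),\qquad
N_\lambda(B\psi)=N_\lambda(\psi).$$
Now $N^+_{\lambda'}\le N^+_\lambda$ and $N^-_\lambda\le N^-_{\lambda'}$. Therefore
\begin{align*}
(1+K)N_{\lambda'}(\psi)&\le N^-_{\lambda'}(B\psi)+N^+_{\lambda'}(B\psi)
\le N^-_{\lambda'}(B\psi)+N_\lambda(\psi)\\
&\le N^-_{\lambda'}(B\psi)+N_{\lambda'}(\psi)+N^+_\lambda(\psi).
\end{align*}
All the terms are finite and $K\ge1$, so
\begin{equation}\label{key}
N_{\lambda'}(\psi)\le N^-_{\lambda'}(B\psi)+N^+_\lambda(\psi)/K.
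\end{equation}

Let $0<u\le M$. If $(u/M)^{\delta-1}\ge1-\eta$, convexity gives
$\mu(M^\delta-u^\delta)\ge\lambda'(M-u)$. Otherwise $(u/M)^\delta<1-\eta$, and
$\mu(M^\delta-u^\delta)\ge\eta\mu M^\delta=\eta m/2$. In both cases the lower bound in
(A$^\varepsilon$) yields
$$|t^*(u)|\le\kappa_0^{-1}\sqrt W\big(e^{-\eta m/2}+e^{\lambda'(u-M)}\big)|\psi^*(u)|.$$
Since $t$ is real, it follows that
$$\|t_M\|\le\frac{\sqrt{2W}}{\kappa_0}\Big\{e^{-\eta m/2}
\Big(\frac1{2\pi}\int_0^M|\psi^*|^2\Big)^{1/2}+N_{\lambda'}(\psi)\Big\}.$$
Insert (\ref{key}) and (\ref{high}), and apply $x+y\le\sqrt2(x^2+y^2)^{1/2}$ to the
norms of the two components of $Tt$. The result is
$\|t_M\|\le|Tt|+\kappa_1(\kappa_0K)^{-1}\|t-t_M\|$, and
$\kappa_1(\kappa_0K)^{-1}=\tau/2$. \qed

\begin{lemma}
Let $\Omega$ be the event that $P(I)\le2\hat P(I)+n^{-1/2}/2$ for every half-line $I$.
Then $\PP(\Omega^c)\le10\exp(-\sqrt n/48)$ for $n\ge2$.
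\end{lemma}

\noindent\textit{Proof of Lemma 2.}
Let $N'=n-N\ge n/3$ and $x=N'/(2\sqrt n)$. For each integer $j\ge0$ with $2j+x<N'$,
fix a left half-line $I_j$ with $N'P(I_j)=2j+x$, which is possible because $P$ has no
atom. If a left half-line violates the inequality and contains exactly $j$ of the $N'$
points, then it contains $I_j$. So $I_j$ contains at most $j\le N'P(I_j)/2$ points. By
Chernoff's bound this has probability at most $e^{-(2j+x)/8}$. The sum over $j$ is at
most $5e^{-x/8}$. Right half-lines are treated in the same way. \qed

\medskip\noindent The last lemma is the Bernstein form of Theorem 3.4 of Pinelis (1994).

\begin{lemma}
Let $U_1,\dots,U_N$ be independent centred variables in a separable Hilbert space, with
$|U_i|\le b$ and $\E|U_i|^2\le v$. For all $x>0$,
$$\PP\Big(\Big|\frac1N\sum_{i=1}^NU_i\Big|\ge x\Big)\le
2\exp\Big(-\frac{Nx^2}{2v+2bx/3}\Big).$$
\end{lemma}

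\Sec{REFERENCES}
{\small
\begin{description}
\item D. Belomestny \& A. Goldenshluger (2021). Density deconvolution under general
assumptions on the distribution of measurement errors. \textit{The Annals of
Statistics}, 49, 615--649.
\item N.H. Bingham, C.M. Goldie \& J.L. Teugels (1987). \textit{Regular Variation}.
Cambridge University Press.
\item L.D. Brown \& M.G. Low (1996). A constrained risk inequality with applications to
nonparametric functional estimation. \textit{The Annals of Statistics}, 24, 2524--2535.
\item C. Butucea \& A.B. Tsybakov (2008). Sharp optimality in density deconvolution
with dominating bias, I and II. \textit{Theory of Probability and its Applications},
52, 24--39 and 237--249.
\item R.J. Carroll \& P. Hall (1988). Optimal rates of convergence for deconvolving a
density. \textit{Journal of the American Statistical Association}, 83, 1184--1186.
\item L. Cavalier, Y. Golubev, O. Lepski \& A.B. Tsybakov (2004). Block thresholding
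and sharp adaptive estimation in severely ill-posed inverse problems. \textit{Theory of
Probability and its Applications}, 48, 426--446.
\item F. Comte \& C. Lacour (2013). Anisotropic adaptive kernel deconvolution.
\textit{Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques}, 49,
569--609.
\item F. Comte, Y. Rozenholc \& M.-L. Taupin (2006). Penalized contrast estimator for
adaptive density deconvolution. \textit{The Canadian Journal of Statistics}, 34,
431--452. arXiv:math/0601091.
\item C. Duval \& J. Kappus (2018). An adaptive procedure for Fourier estimators:
illustration to deconvolution and decompounding. arXiv:1802.05104.
\item H. Dym \& H.P. McKean (1976). \textit{Gaussian Processes, Function Theory, and
the Inverse Spectral Problem}. Academic Press.
\item B. van Es \& H.-W. Uh (2005). Asymptotic normality of kernel-type deconvolution
estimators. \textit{Scandinavian Journal of Statistics}, 32, 467--483.
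\item J. Fan (1991). On the optimal rates of convergence for nonparametric
deconvolution problems. \textit{The Annals of Statistics}, 19, 1257--1272.
\item A. Goldenshluger \& O. Lepski (2011). Bandwidth selection in kernel density
estimation: oracle inequalities and adaptive minimax optimality. \textit{The Annals of
Statistics}, 39, 1608--1632.
\item H. Holzmann \& L. Boysen (2006). Integrated square error asymptotics for
supersmooth deconvolution. \textit{Scandinavian Journal of Statistics}, 33, 849--860.
\item J. Kappus \& G. Mabon (2014). Adaptive density estimation in deconvolution
problems with unknown error distribution. \textit{Electronic Journal of Statistics},
8, 2879--2904.
\item T. Kim \& B. Sen (2026). Empirical Bayes estimation and inference via smooth
nonparametric maximum likelihood. arXiv:2603.27843.
\item C. Lacour (2006). Rates of convergence for nonparametric deconvolution.
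\textit{Comptes Rendus Math\'ematique}, 342, 877--882.
\item A. Meister (2007). Deconvolving compactly supported densities.
\textit{Mathematical Methods of Statistics}, 16, 63--76.
\item R.E.A.C. Paley \& N. Wiener (1934). \textit{Fourier Transforms in the Complex
Domain}. American Mathematical Society.
\item M. Pensky \& B. Vidakovic (1999). Adaptive wavelet estimator for nonparametric
density deconvolution. \textit{The Annals of Statistics}, 27, 2033--2053.
\item I. Pinelis (1994). Optimum bounds for the distributions of martingales in Banach
spaces. \textit{The Annals of Probability}, 22, 1679--1706.
\item O. Sacko (2020). Hermite density deconvolution. \textit{ALEA}, 17, 419--443.
\item A.B. Tsybakov (2000). On the best rate of adaptive estimation in some inverse
problems. \textit{Comptes Rendus de l'Acad\'emie des Sciences, S\'erie I}, 330,
835--840.
\item S. Wager (2015). The efficiency of density deconvolution. arXiv:1507.00832.
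\item G.S. Watson \& M.R. Leadbetter (1963). On the estimation of the probability
density, I. \textit{The Annals of Mathematical Statistics}, 34, 480--491.
\item D.V. Widder (1961). Functions harmonic in a strip. \textit{Proceedings of the
American Mathematical Society}, 12, 67--72.
\end{description}}

\end{document}
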